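\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hdivide={2.5cm,,2.5cm},vdivide={3.5cm,,2.8cm}]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\UD}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\UC}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\id}{id}
\renewcommand{\Re}{\operatorname{Re}}
\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\STEP}[1]{\vskip1ex\noindent{\bf Step~#1.}~}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
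\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On shapes of finite Loewner--Kufarev entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Berestycki, Guskov and Viklund, the large deviations of the Hastings--Levitov model HL(0) are governed by the entropy of the driving measure in the Loewner--Kufarev equation. They asked which shapes can be grown with finite entropy, whether all quasidisks can, and whether the growth process of minimal entropy is unique. We answer the first question for all shapes whose boundary has upper Minkowski dimension less than~$2$. For shapes without bottlenecks, the criterion says that the capacity of the inner parallel sets converges at a Dini rate. It follows that every quasidisk has finite entropy, and that a cusp of width $\psi(x)$ has finite entropy if and only if $\log\psi$ is integrable. We also prove that minimizers need not be unique, even if the boundary is analytic, and we determine their form up to the first contact with such a boundary.
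\end{abstract}

\maketitle

\section{Introduction}
The Loewner--Kufarev equation encodes a growing family of planar sets by a family of probability measures $\rho_t$ on the unit circle. It is a basic tool in the study of aggregation models such as the Hastings--Levitov model HL(0), whose clusters converge to disks as the particles become small \cite{HL,NT}. In 2025, Berestycki, Guskov and Viklund~\cite{BGV} proved that the large deviations from this limit are governed by the entropy $\cH=\iint\bar\rho_t\log\bar\rho_t$, where $\bar\rho_t$ is the density of~$\rho_t$.

By a \textsl{shape} we mean a compact connected set $K\supset\cD$ with connected complement. Its \textsl{cost} $\cH^*_\UD(K)$ is the least entropy of a Loewner chain that grows $K$ from the closed unit disk~$\cD$. This is the rate function for the event that the cluster is close to~$K$. A second cost $\cH^*(K)\le\cH^*_\UD(K)$ is obtained by growing $K$ from the origin. The definitions are recalled in Sect.\,\ref{SS_chains}. The following problem is posed in \cite[Problem~1.4 and Sect.\,1.3--1.4]{BGV}.

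\vskip1ex
\noindent\textbf{Problem.} Determine the shapes of finite cost. In particular, is the cost finite whenever $\partial K$ is a quasicircle? Describe the chains of minimal entropy, and decide whether such a chain is unique.
\vskip1ex

It is shown in \cite[Theorem~1.8]{BGV} that Weil--Petersson quasicircles, finite time Becker quasicircles, and certain curves with a corner, a cusp or a double point can be generated with finite entropy. The question on general quasicircles and the question of uniqueness are left open there.

Our criterion is stated in terms of $\Lambda(E):=\log\capa E$, where $\capa$ is the logarithmic capacity. We write $E^{+\eps}$ for the closed $\eps$-neighbourhood of~$E$. A \textsl{dyadic disk} is a closed disk of radius $2^{-k}$, $k=0,1,\ldots$, with centre in $2^{-k}(\mathbb Z+i\mathbb Z)$.

\begin{definition}
An \textsl{assembly} is a finite sequence of distinct dyadic disks $B_1,\ldots,B_n$ such that each $B_j$ meets $A_{j-1}$, where $A_j:=\cD\cup B_1\cup\ldots\cup B_j$. If $r_j$ is the radius of $B_j$, the \textsl{weight} of the assembly is
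$$
\sum_{j=1}^n\big(\Lambda(A_j)-\Lambda(A_{j-1})\big)\log\frac1{r_j}.
$$
For a shape $K$, let $\cW(K)$ be the limit as $\eps\to0^+$ of the infimum of the weights of all assemblies with $K\subset A_n\subset K^{+\eps}$.
\end{definition}

Thus $K$ is to be built from disks, and each unit of capacity gained with a disk of radius $r$ is charged $\log(1/r)$. Our main result is the following.

\begin{theorem}\label{TH_MAIN}
Let $K$ be a shape and $T:=\Lambda(K)$. Then
\begin{equation}\label{EQ_upper}
\cH^*(K)\le\cH^*_\UD(K)\le9\,\cW(K)+C(T).
\end{equation}
If the upper Minkowski dimension of the boundary satisfies $\overline\dim_M\partial K<d<2$, then
\begin{equation}\label{EQ_lower}
\cW(K)\le C(d)\,\cH^*(K)+C(K,d).
\end{equation}
In particular, if $\overline\dim_M\partial K<2$, then each of the two costs is finite if and only if $\cW(K)<\infty$.
\end{theorem}

For most shapes the order of the disks can be eliminated from this criterion. Put
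$$
K[\delta]:=\cD\cup\{z\in K:\dist(z,\partial K)\ge\delta\},
$$
let $K_*[\delta]$ be the component of $K[\delta]$ containing $\cD$, and let
$$
\cI(K):=\int_0^1\log\frac{\capa K}{\capa K[\delta]}\,\frac{\di\delta}{\delta},\qquad
\cI_*(K):=\int_0^1\log\frac{\capa K}{\capa K_*[\delta]}\,\frac{\di\delta}{\delta}.
$$
We say that $K$ \textsl{has no bottlenecks} if $K[\delta]\subset K_*[\delta^q]$ for some $q\ge1$ and all small~$\delta$. This is so, for example, if $K$ is starlike with respect to the origin.

\begin{corollary}\label{CR_Dini}
Every shape with $\cI_*(K)<\infty$ has finite cost. Every shape of finite cost with $\overline\dim_M\partial K<2$ satisfies $\cI(K)<\infty$. Hence a shape with $\overline\dim_M\partial K<2$ and no bottlenecks has finite cost if and only if $\cI(K)<\infty$.
\end{corollary}

\begin{corollary}\label{CR_examples}
{\rm(a)} If a shape $K$ is the closure of a Jordan domain whose Riemann map is H\"older continuous, then it has finite cost. In particular, every quasicircle separating $0$ from $\infty$ is generated by a driving measure of finite entropy.

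{\rm(b)} Let $\psi$ be continuous and strictly increasing on $[0,2]$, with $0\le\psi(x)\le x^2/8$. The shape $\cD\cup\{2-x+iy:0\le x\le2,\ |y|\le\psi(x)\}$ has finite cost if and only if
$$
\int_0^1\log\frac1{\psi(x)}\,\di x<\infty.
$$
\end{corollary}

Part (b) shows that there are rectifiable Jordan curves of infinite cost. The next two theorems concern the second half of the Problem.

\begin{theorem}\label{TH_nonunique}
For every sufficiently large prime $N$ there is a shape $K$, bounded by an analytic Jordan curve, for which each of the infima $\cH^*_\UD(K)$ and $\cH^*(K)$ is attained by at least $N$ different chains.
\end{theorem}

\begin{theorem}\label{TH_Gibbs}
Let $K$ be a shape bounded by an analytic Jordan curve, let the chain $(K_t)$ attain $\cH^*(K)$, and let $g_t$ be the normalized conformal map of $\C\setminus K_t$ onto $\C\setminus\cD$. If $K_s\subset\inte K$, then there is a complex measure $\lambda$ with compact support in $\C\setminus K_s$ such that for a.e.\ $t<s$,
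\begin{equation}\label{EQ_Gibbs}
\bar\rho_t(x)=\frac1{Z_t}\exp\left(\Re\int\frac{g_t(z)}{g_t'(z)}\,\frac{g_t(z)+x}{g_t(z)-x}\,\di\lambda(z)\right),\qquad|x|=1,
\end{equation}
where $Z_t$ is a normalizing constant. In particular, $\bar\rho_t$ is positive and real-analytic.
\end{theorem}

Two parts of the Problem are not covered. If $\overline\dim_M\partial K=2$, then the condition $\cW(K)<\infty$ is sufficient but no longer necessary, see Remark~\ref{RM_dimension}. Furthermore, Theorem~\ref{TH_Gibbs} describes a minimizer only for analytic boundaries, and only until it first touches $\partial K$.

All the chains constructed below rest on an idea of Gumenyuk~\cite{Gum}, who used it to produce Becker quasiconformal extensions. One prescribes the fronts of a chain geometrically and bounds the driving term afterwards by means of a barrier. If the chain has the wrong endpoint, one transports it by a map that corrects the endpoint and estimates the driving term again. Sect.\,\ref{S_chains} contains versions of these two operations for fronts with no regularity. Inequality~\eqref{EQ_lower} needs a different argument, which is outlined in Sect.\,\ref{SS_outline}. Theorem~\ref{TH_MAIN} is proved in Sect.\,\ref{SS_main-proof}, its corollaries in Sect.\,\ref{SS_corollaries}, and Theorems~\ref{TH_nonunique} and~\ref{TH_Gibbs} in Sect.\,\ref{S_min}.

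\section{Preliminaries}
The letters $c$ and $C$ denote positive constants, which are absolute unless a dependence is indicated. For a closed disk $B$, we write $aB$ for the concentric disk with radius multiplied by~$a$; in Proposition~\ref{PR_dilation}, dilations are about the origin. Let $\Delta:=\overline\C\setminus\cD$, and let $m$ be the normalized length on $\UC:=\partial\UD$.

\subsection{Loewner chains and their entropy}\label{SS_chains}
A \textsl{hull} is a non-degenerate continuum that contains $0$ and has connected complement. For a continuum $E\ni0$, let $\widehat E$ be the hull obtained by adding the bounded components of $\C\setminus E$.

\begin{definition}
A \textsl{chain} ending at $K$ is an increasing family of hulls $(K_t)_{-\infty<t\le T}$ with $\Lambda(K_t)=t$ and $K_T=K$. It \textsl{starts from the disk} if $K_t=e^t\cD$ for all $t\le0$.
\end{definition}

Note that $K_t\subset\{|z|\le4e^t\}$. Let $f_t(\zeta)=e^t\zeta+O(1)$ map $\Delta$ conformally onto $\overline\C\setminus K_t$, and let $g_t:=f_t^{-1}$. For a.e.\ $t$ the derivative $\partial f_t/\partial t$ exists locally uniformly, and
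\begin{equation}\label{EQ_LK}
\frac{\partial f_t(\zeta)}{\partial t}=\zeta f_t'(\zeta)p_t(\zeta),\qquad p_t(\zeta)=\int_\UC\frac{\zeta+x}{\zeta-x}\,\di\rho_t(x),
\end{equation}
where $\rho_t$ is a probability measure. Conversely, a measurable family $(\rho_t)_{a\le t\le b}$ continues any chain given for $t\le a$ in a unique way. See \cite[\S6.1]{Pom75} and \cite{BGV}.

Put $G_t:=\log|g_t|$ off $K_t$ and $G_t:=0$ on $K_t$. By \eqref{EQ_LK}, as long as $z\notin K_t$,
\begin{equation}\label{EQ_dG}
-\frac{\partial G_t(z)}{\partial t}=\Re p_t(g_t(z))=\int_\UC P(g_t(z),x)\,\di\rho_t(x),\qquad P(\zeta,x):=\Re\frac{\zeta+x}{\zeta-x}.
\end{equation}

\begin{definition}
Let $h(\rho_t):=\int\bar\rho_t\log\bar\rho_t\,\di m\ge0$ if $\di\rho_t=\bar\rho_t\,\di m$, and $h(\rho_t):=+\infty$ if $\rho_t$ is not absolutely continuous. The \textsl{entropy} of the chain is $\cH(\rho):=\int_{-\infty}^Th(\rho_t)\,\di t$. The cost $\cH^*(K)$ is the infimum of $\cH(\rho)$ over all chains ending at $K$, and $\cH^*_\UD(K)$ is the infimum over those that start from the disk.
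\end{definition}

\begin{remark}\label{RM_continuity}
Two nested hulls of equal capacity coincide. Therefore $K_a=\bigcap_{t>a}K_t$, and a hull containing $K_t$ for all $t<b$ also contains $K_b$. In particular, if a closed set not containing $0$ meets $K_T$, then there is a first time at which it meets $K_t$.
\end{remark}

Normalized Loewner chains form a normal family, their convergence is equivalent to weak convergence of the driving measures, and $\cH$ is weakly lower semicontinuous; see \cite[\S6.1]{Pom75}, \cite{JST} and \cite[Proposition~2.1]{BGV}. We use these facts in the following form.

\begin{result}\label{TH_compact}
Let $K$ be a shape. Consider a sequence of chains with driving measures $\rho^n$, ending at hulls $K^n\supset K$ with $\Lambda(K^n)\to\Lambda(K)$. Then a subsequence converges to a chain ending at $K$ whose entropy is at most $\liminf\cH(\rho^n)$. If all the chains start from the disk, or are all invariant under a given rotation, then so is the limit. In particular, both costs are attained.
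\end{result}

\subsection{Capacity and Green functions}
For a non-polar compact set $E$, let $\omega_E$ be its equilibrium measure and $G_E(z):=\int\log|z-w|\,\di\omega_E(w)-\Lambda(E)\ge0$ its Green function; see~\cite{Ran}. If $F\subset E$ are non-polar compact sets and $B$ is compact, then
\begin{align}
\Lambda(E)-\Lambda(F)&=\int G_F\,\di\omega_E,\label{EQ_increment}\\
\Lambda(E\cup B)-\Lambda(E)&\le\Lambda(F\cup B)-\Lambda(F).\label{EQ_submodular}
\end{align}
The first relation follows from Fubini's theorem. The second is the strong subadditivity of~$\Lambda$, see~\cite{Ren}.

Let $E$ be a continuum with exterior conformal map $f$, and let $w\in E$. The growth theorem applied to $1/(f(1/\zeta)-w)$ gives $|f(\zeta)-w|\ge(|\zeta|-1)^2|\zeta|^{-1}\capa E$. Together with \eqref{EQ_increment}, this shows that for every continuum~$E$,
\begin{equation}\label{EQ_sqrt}
G_E(z)^2\le\frac{\dist(z,E)}{\capa E},\qquad\Lambda(E^{+\eps})\le\Lambda(E)+\sqrt{\frac{\eps}{\capa E}}.
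\end{equation}

\section{Chains defined by dilations and by conformal maps}\label{S_chains}
For a smooth family of curves, the boundary value of $\Re p_t$ equals the normal velocity divided by $|f_t'|$, see \cite[Proposition~3.1]{Gum}. In \cite{Gum}, $|f_t'|$ is then bounded from below with the help of a subharmonic defining function. In the next proposition the barrier is the Green function of the set being added. Since we apply it directly in~\eqref{EQ_dG}, no smoothness is required.

\begin{proposition}\label{PR_dilation}
Let $L\subset2\cD$ be a non-degenerate continuum, starlike with respect to~$0$, such that
\begin{equation}\label{EQ_barrier}
G_L(az)\le2\log a\qquad\text{for all $z\in L$ and $a\ge1$}.
\end{equation}
Let $A\supset\cD$ be a continuum, $z_0\in A$, $A':=A\cup(z_0+L)$, and $\tau:=\Lambda(A')-\Lambda(A)$. Then any chain ending at $\widehat A$ can be continued to a chain ending at $\widehat{A'}$ so that, for every $b>0$, the added entropy is at most
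$$
3\tau\log(2/b)+3b.
$$
The hypotheses on $L$ hold if $z_0+L$ is a closed disk of radius at most $1$ containing~$z_0$.
\end{proposition}

\begin{proof}
For $u\le0$ put $E_u:=A\cup(z_0+e^uL)$. If $u<v\le0$, then \eqref{EQ_barrier} gives $G_{E_u}\le2(v-u)$ on~$E_v$. By the maximum principle,
\begin{equation}\label{EQ_Lip}
0\le G_{E_u}-G_{E_v}\le2(v-u)\quad\text{in }\C.
\end{equation}
Hence $\Lambda(E_u)$ is continuous in~$u$. Moreover, $\Lambda(E_u)-\Lambda(A)\le\sqrt{2e^u}$ by~\eqref{EQ_sqrt}. For $0<t-\Lambda(A)\le\tau$ choose $u(t)$ with $\Lambda(E_{u(t)})=t$, and set $K_t:=\widehat{E_{u(t)}}$. This continues the chain, and
$$
-u(t)\le\log2-2\log\big(t-\Lambda(A)\big).
$$

The function $u$ is increasing, so it is differentiable a.e. By \eqref{EQ_dG} and \eqref{EQ_Lip}, for a.e.\ $t$ we have $\Re p_t\le2u'(t)$ in~$\Delta$. Thus $\rho_t$ has a density bounded by $2u'(t)$. Using $\log x\le x$ with $x=be^uu'$, we get
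$$
h(\rho_t)\le\log(2u')\le\log(2/b)-u+be^uu'.
$$
Since $\int e^uu'\,\di t\le1$, the added entropy is at most $\tau\log(4/b)+2\tau\log(e/\tau)+b$. It remains to use the inequality $\tau\log(eb/\tau)\le b$.

Finally, let $L$ be a disk of radius $r$ and centre $w$ containing $0$. For $z\in L$ we have $|az-w|\le(2a-1)r\le a^2r$, which is~\eqref{EQ_barrier}.
\end{proof}

The rest of this section is needed only for Theorem~\ref{TH_Gibbs}.

\begin{lemma}\label{LM_qc}
Let $R\ge R_0>1$ and $0<\kappa\le1$. Let $\psi$ be a $(1+\kappa)$-quasiconformal self-map of $\Delta$ that fixes $\infty$ and is conformal in $1<|\zeta|<R$. Extend it by reflection. Then $\psi(\zeta)=\zeta\exp(i\vartheta+\chi(\zeta))$, where $\vartheta\in\mathbb R$, $\chi$ is holomorphic, and
$$
|\chi(\zeta)|\le C(R_0)\,\kappa R^{-1/2}\qquad\text{for }R_0^{-1/2}\le|\zeta|\le R_0^{1/2}.
$$
\end{lemma}

\begin{proof}
By the Hersch--Pfluger distortion theorem, see \cite[Ch.\,II, \S3]{LV},
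\begin{equation}\label{EQ_HP}
\big|\log|\psi(\zeta)/\zeta|\big|\le\kappa\log(4|\zeta|),\qquad\zeta\in\Delta.
\end{equation}
In $1/R<|\zeta|<R$ the function $\log(\psi(\zeta)/\zeta)$ is single-valued, and it is imaginary on~$\UC$. So it equals $i\vartheta+\sum_{n\ge1}(a_n\zeta^n-\bar a_n\zeta^{-n})$. By \eqref{EQ_HP}, $|a_n|(R^n-R^{-n})\le2\kappa\log(4R)$. Summation over $n$ gives the claim.
\end{proof}

The transformation rule \eqref{EQ_rule} below is known; see \cite{LSW} for slits and \cite{VW} for measures. We include its derivation because we need it for arbitrary chains.

\begin{proposition}\label{PR_transport}
Let $K'$ be a hull and $V\supset K'$ an open set. There are constants $\kappa_0>0$ and $C$, depending only on $K'$ and $V$, with the following property. Let $(K_t)_{t\le T}$ be a chain with $K_T\subset K'$ and $\cH(\rho)<\infty$. Let $\Psi$ be holomorphic in $V$, with $\Psi(0)=0$ and $|\Psi-\id|\le\kappa\le\kappa_0$. Then the sets $\Psi(K_t)$, parametrized by capacity, form a chain of entropy at most $\cH(\rho)+C\kappa(1+\cH(\rho))$.
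\end{proposition}

\begin{proof}
In this proof all constants may depend on $K'$ and $V$. Multiplying $\Psi-\id$ by a fixed cut-off function, we may assume that $\Psi$ is a $(1+C\kappa)$-quasiconformal map of $\C$, conformal in a fixed neighbourhood $V'$ of~$K'$. We mark by a tilde the objects associated with the hull $\Psi(K_t)$, and put $\tilde t:=\Lambda(\Psi(K_t))$.

The self-map $\psi_t:=\tilde g_t\circ\Psi\circ f_t$ of $\Delta$ is conformal in $1<|\zeta|<R_t$, where
$$
\log R_t:=\inf_{\C\setminus V'}G_t\ge\max\{c,\,-t-C\}.
$$
By Lemma~\ref{LM_qc} and \eqref{EQ_HP}, for small $\kappa_0$,
\begin{equation}\label{EQ_psi}
\big|\log|\psi_t'|\big|\le C\kappa e^{t/2}\ \text{ on }\UC,\qquad C^{-1}\le\frac{\log|\psi_t(\zeta)|}{\log|\zeta|}\le C\ \text{ in }\Delta.
\end{equation}
Thus $\Psi$ changes the equilibrium measure and the Green function of each $K_t$ by bounded factors. By \eqref{EQ_increment}, the map $t\mapsto\tilde t$ is bi-Lipschitz.

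Put $v_t:=\di\tilde t/\di t$. For a.e.\ $t$, equation \eqref{EQ_LK} for the two chains gives
$$
\frac{\partial}{\partial t}\log\psi_t=\frac{\zeta\psi_t'}{\psi_t}\,p_t-v_t\,\tilde p_t\circ\psi_t,\qquad1<|\zeta|<e^c.
$$
By reflection and the maximum principle, the difference quotients of $\log\psi_t$ converge in a full neighbourhood of~$\UC$. So the left-hand side is holomorphic there and imaginary on~$\UC$. Also, $\zeta\psi_t'/\psi_t=|\psi_t'|$ on~$\UC$. Taking real parts of the boundary values in the sense of distributions, we see that $\tilde\rho_t$ is absolutely continuous, with
\begin{equation}\label{EQ_rule}
\frac{\di\tilde\rho_t}{\di m}\circ\psi_t=\frac{|\psi_t'|\,\bar\rho_t}{v_t},\qquad v_t=\int|\psi_t'|^2\,\di\rho_t.
\end{equation}
Hence, by \eqref{EQ_psi} and the inequality $\int|\bar\rho_t\log\bar\rho_t|\,\di m\le h(\rho_t)+1$,
$$
v_t\,h(\tilde\rho_t)=\int|\psi_t'|^2\bar\rho_t\log\frac{|\psi_t'|\bar\rho_t}{v_t}\,\di m\le h(\rho_t)+C\kappa e^{t/2}\big(1+h(\rho_t)\big).
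$$
Integration over $t\le T\le\Lambda(K')$ completes the proof.
\end{proof}

\section{Proof of the Main Result}
\subsection{Notation and the main estimate}\label{SS_outline}
Inequality \eqref{EQ_upper} will follow by growing the disks of an assembly one at a time with Proposition~\ref{PR_dilation}. For the converse, we have to find out where in the plane a given chain gains its capacity.

Let $(K_t)_{t\le T}$ be a chain of finite entropy with $T\ge0$. For $x\in\UC$ let $f_t(x)\in\partial K_t$ be the radial limit, which exists for a.e.\ $x$. For $a<b\le T$ define
$$
\nu_{a,b}(F):=\int_a^b\rho_t\big(\{x\in\UC:f_t(x)\in F\}\big)\,\di t.
$$
This is a Borel measure of mass $b-a$ on $K_b$. Fix $t_0:=-\log8$, so that $K_{t_0}\subset\{|z|\le1/2\}$, and put $\nu:=\nu_{t_0,T}$. The main estimate says that it is expensive to gain capacity near a set of dimension less than two.

\begin{proposition}\label{PR_main}
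Let $X$ be a compact set with $\overline\dim_MX<d<2$, and let $T\le T_1$. Then
$$
\int\log^+\frac1{\dist(z,X)}\,\di\nu(z)\le C(d)\,\cH(\rho)+C(X,d,T_1).
$$
\end{proposition}

The idea is as follows. Cover $X^{+r}$ by about $r^{-d}$ disks of radius $r$, and fix $\alpha\in(d/2,1)$. Once $G_t$ has dropped below $r^\alpha$ near one of these disks, the disk can receive only $O(r^{2\alpha})$ of the measure $\nu$ at all later times (Sect.\,\ref{SS_increments}). The total, $O(r^{2\alpha-d})$, is negligible. At any given time, the remaining disks carry harmonic measure $O(r^\beta)$ for some $\beta>0$ (Sect.\,\ref{SS_Makarov}). Growth inside them therefore costs entropy of order $\log(1/r)$ per unit of capacity.

To deduce \eqref{EQ_lower}, we list the disks of a Whitney-type cover of $K$ in the order in which the chain reaches them, and compare the increments of $\Lambda$ with~$\nu$.

\subsection{Estimates for the increments of capacity}\label{SS_increments}
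\begin{lemma}\label{LM_deposit}
For every compact set $F$,
$$
\nu_{a,b}(F)\le\Lambda(K_a\cup F)-a.
$$
In particular, if $F\supset K_a$, then $\nu_{a,b}(K_b\setminus F)\ge b-\Lambda(F)$.
\end{lemma}

\begin{proof}
Let $F':=(K_a\cup F)^{+\eps}$. Fix $t\in(a,b)$ and a Borel set $S\subset\{x:f_t(x)\in F\}$. Define $u(z):=\int_SP(g_t(z),x)\,\di m(x)$ off $K_t$, and $u:=0$ on~$K_t$. Off $K_t$, the function $u$ does not exceed the harmonic measure of $F\cap\partial K_t$. So it tends to zero at every point of $\partial K_t\setminus F$. Hence $u$ is continuous and subharmonic in $\overline\C\setminus F$, and
$$
m(S)=u(\infty)\le\int u\,\di\omega_{F'}.
$$
Since $S$ is arbitrary,
$$
\int_{\C\setminus K_t}P(g_t(z),x)\,\di\omega_{F'}(z)\ge1\qquad\text{for a.e.\ $x$ with $f_t(x)\in F$}.
$$
We integrate this against $\di\rho_t\,\di t$, recalling that $\rho_t\ll m$ for a.e.~$t$. By \eqref{EQ_dG} and \eqref{EQ_increment},
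$$
\nu_{a,b}(F)\le\int G_a\,\di\omega_{F'}=\Lambda(F')-a.
$$
Now let $\eps\to0$. The second assertion follows because $\nu_{a,b}(K_b)=b-a$.
\end{proof}

The next lemma is a form of the familiar principle that a small particle adds capacity of the order of the square of its harmonic measure; cf.~\cite{CM01}.

\begin{lemma}\label{LM_local}
Let $E$ be a non-degenerate continuum, $B$ a closed disk, and $M:=\max_{2B}G_E$. Then
\begin{equation}\label{EQ_local-upper}
\omega_E(B)\le2M,\qquad\Lambda(E\cup B)-\Lambda(E)\le2M^2.
\end{equation}
If $E$ meets $B$ and $F:=E\setminus\inte(4B)$ is non-polar, then
\begin{equation}\label{EQ_local-lower}
\Lambda(E)-\Lambda(F)\ge cM^2.
\end{equation}
\end{lemma}

\begin{proof}
Jensen's formula for $G_E$ in $2B$ gives $\omega_E(B)\log2\le M$. The same bound holds for $\omega_{E\cup B}(B)$, since $G_{E\cup B}\le G_E$. Together with \eqref{EQ_increment}, this proves \eqref{EQ_local-upper}.

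Let $r$ be the radius of $B$. In $\inte(3B)$ write $G_E=H-U$, where $H\ge G_E$ is harmonic and $U$ is the Green potential of $\omega_E$ in this disk. By Harnack's inequality, $H\ge cM$ on~$2B$. The set $E\cap2B$ contains a continuum $\gamma$ of diameter at least $r$, so $\capa\gamma\ge r/4$. On $\gamma$ we have $U=H\ge cM$. The Green function of $3B$ is at most $\log(6r/|z-w|)$, and therefore
$$
cM\le\int U\,\di\omega_\gamma\le\omega_E(3B)\log24.
$$
The function $G_F\ge G_E$ is harmonic in $\inte(4B)$, so $G_F\ge cM$ on $3B$. Now \eqref{EQ_local-lower} follows from~\eqref{EQ_increment}.
\end{proof}

\subsection{An estimate for the harmonic measure}\label{SS_Makarov}
The following lemma is a uniform version of Makarov's lower bound for the dimension of harmonic measure, and the proof uses his method~\cite{Mak}. Disks of large harmonic measure are counted in a similar way in~\cite{CM94}.

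\begin{lemma}\label{LM_Makarov}
Let $0<\alpha<1$, and let $E$ be a hull with $\capa E\ge1/8$. Call a dyadic disk $B$ of radius $r$ \textsl{exposed} if it meets $E$ and $M_B:=\max_{2B}G_E>r^\alpha$. Then the union of the exposed disks of radius $r$ has $\omega_E$-measure at most $C(\alpha)r^\beta$, where $\beta:=(1-\alpha)^2/600$.
\end{lemma}

\begin{proof}
We may assume that $r$ is small in terms of~$\alpha$. Let $f$ be the normalized exterior map of $E$, and put $\varphi(w):=\log\big(f'(1/w)/\capa E\big)$ for $w\in\UD$. Then $\varphi(0)=0$ and $(1-|w|^2)|\varphi'(w)|\le6$, see \cite[\S IV.3]{Gol}. Makarov's inequality \cite[Theorem~8.9]{Pom92} states that
$$
\int|\varphi(sx)|^{2n}\,\di m(x)\le n!\,(36\ell)^n,\qquad\ell:=\log\frac1{1-s^2},\quad0<s<1.
$$
Summing the exponential series, we get
\begin{equation}\label{EQ_tail}
m\big(\{x:|\varphi(sx)|\ge a\}\big)\le2\exp\big(-a^2/(72\ell)\big),\qquad a>0.
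\end{equation}

For each exposed $B$ choose $\zeta_B$ with $f(\zeta_B)\in2B$ and $\log|\zeta_B|=M_B$. We have $\dist(f(\zeta_B),E)\le3r$, so $M_B\le1$ by~\eqref{EQ_sqrt}. Divide the exposed disks into at most $1+\log_2(1/r)$ classes according to the inequalities $y<M_B\le2y$, where $y=2^jr^\alpha$, $j\ge0$.

Fix a class. By Koebe's theorem, $|f'(\zeta_B)|\le12r/y$. Let $I_B$ be the arc of the circle $|\zeta|=e^y$ of angular length $y$ centred at the argument of~$\zeta_B$. The bound on $\varphi'$ shows that $|f'|\le Cr/y$ on $I_B$ and on the radial segment joining $I_B$ to~$\zeta_B$. Hence $f(I_B)\subset CB$, and so the arcs $I_B$ of the class have bounded overlap. On these arcs,
$$
|f'|/\capa E\le Cr^{1-\alpha}\le r^{(1-\alpha)/2}.
$$
Apply \eqref{EQ_tail} with $s:=e^{-y}$ and $a:=\frac12(1-\alpha)\log(1/r)$, noting that $\ell\le2\log(1/r)$. By \eqref{EQ_local-upper}, the sum over the class satisfies
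$$
\sum\omega_E(B)\le\sum4y\le Cr^{(1-\alpha)^2/576}.
$$
It remains to sum over the classes.
\end{proof}

\subsection{Proof of Proposition~\ref{PR_main}}
Put $\alpha:=(2+d)/4$, so that $d<2\alpha<2$. Let $r=2^{-k}$, $k\ge0$. For $t\in[t_0,T]$, let $S_{k,t}$ be the set of $x\in\UC$ such that $f_t(x)$ lies in a disk of radius $r$ that is exposed for~$K_t$. By Lemma~\ref{LM_Makarov},
\begin{equation}\label{EQ_S}
m(S_{k,t})\le C(d)\,2^{-\beta k}.
\end{equation}

Cover $X^{+r}$ by at most $C(X,d)r^{-d}$ dyadic disks of radius~$r$, and let $B$ be one of them. The times $t\ge t_0$ at which $\max_{2B}G_t\le r^\alpha$ form an interval ending at $T$, possibly empty. For every $a$ in this interval, Lemma~\ref{LM_deposit} and \eqref{EQ_local-upper} give $\nu_{a,T}(B)\le2r^{2\alpha}$. At all other times, $f_t(x)\in B$ implies $x\in S_{k,t}$. Therefore
\begin{equation}\label{EQ_level}
\nu\big(X^{+2^{-k}}\big)\le C(X,d)\,2^{-(2\alpha-d)k}+\int_{t_0}^T\rho_t(S_{k,t})\,\di t.
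\end{equation}

Let $n_t(x)$ be the number of $k\ge0$ with $x\in S_{k,t}$. If $n_t(x)>k$, then $x\in S_{j,t}$ for some $j\ge k$. So by \eqref{EQ_S}, $\int e^{\gamma n_t}\,\di m\le C(d)$ with $\gamma:=\frac12\beta\log2$. By Jensen's inequality,
$$
\gamma\sum_{k\ge0}\rho_t(S_{k,t})=\int\gamma n_t\,\di\rho_t\le h(\rho_t)+\log\int e^{\gamma n_t}\,\di m\le h(\rho_t)+C(d).
$$
The integral in the proposition does not exceed $\sum_{k\ge0}\nu(X^{+2^{-k}})$. Summing \eqref{EQ_level} over $k$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{TH_MAIN}}\label{SS_main-proof}
For an assembly we write $\tau_j:=\Lambda(A_j)-\Lambda(A_{j-1})$.

\STEP1 We prove \eqref{EQ_upper}. Consider an assembly of weight $w$ with $K\subset A_n\subset K^{+\eps}$, $\eps\le1$. Starting from $\cD$, apply Proposition~\ref{PR_dilation} to $B_1,\ldots,B_n$ in turn, with $b:=r_j^3$. This gives a chain from the disk to $\widehat{A_n}$ of entropy at most
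$$
9w+3\Lambda(A_n)\log2+3\sum_jr_j^3.
$$
The disks are distinct, so at most $C(T)4^k$ of them have radius~$2^{-k}$. Also, $\Lambda(A_n)\le T+\sqrt\eps$ by~\eqref{EQ_sqrt}. Hence the entropy is at most $9w+C(T)$. Letting $\eps\to0$ and using Theorem~\ref{TH_compact}, we obtain~\eqref{EQ_upper}.

\STEP2 Now let $(K_t)$ be any chain of finite entropy ending at $K$, and let $0<\eps<1$. We construct a cover of~$K$. Put
$$
\delta_\eps(z):=\min\big\{1,\max\{\dist(z,\partial K),\eps\}\big\}.
$$
For each $z\in K\setminus\cD$ choose a dyadic disk containing $z$ whose radius satisfies $\delta_\eps(z)/32<r\le\delta_\eps(z)/16$. These disks form a finite family $\mathcal B$, and they lie in~$K^{+\eps}$.

Since $\delta_\eps$ is $1$-Lipschitz, for $B\in\mathcal B$ of radius $r$ we have
\begin{equation}\label{EQ_Whitney}
11r\le\delta_\eps\le37r\quad\text{on }4B.
\end{equation}
So the disks $4B$ have bounded overlap. Each of them lies within distance $5/16$ of a point outside~$\cD$, and hence misses~$K_{t_0}$.

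\STEP3 We order the cover. Let $t_B>t_0$ be the first time at which $K_t$ meets~$B$. For each $t$, the union of $\cD$ and of the disks with $t_B\le t$ contains $K_t$, and each of these disks meets~$K_t$. So this union is connected. We can therefore list $\mathcal B$ as $B_1,\ldots,B_n$, with $t_{B_j}$ non-decreasing, in such a way that the list is an assembly. Clearly, $K\subset A_n\subset K^{+\eps}$.

\STEP4 We estimate the weight. Fix $j$ and write $B:=B_j$, $E:=K_{t_B}$. The set $A_{j-1}$ contains $K_t$ for all $t<t_B$. By Remark~\ref{RM_continuity}, $G_{A_{j-1}}\le G_E$. The set $F:=E\setminus\inte(4B)$ contains~$K_{t_0}$. Using in turn \eqref{EQ_local-upper}, \eqref{EQ_local-lower} and Lemma~\ref{LM_deposit}, we get
$$
\tau_j\le2\big(\max_{2B}G_E\big)^2\le C\big(\Lambda(E)-\Lambda(F)\big)\le C\,\nu(4B).
$$
By \eqref{EQ_Whitney} and the bounded overlap,
$$
\sum_j\tau_j\log\frac1{r_j}\le C\int\Big(1+\log^+\frac1{\dist(z,\partial K)}\Big)\di\nu(z).
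$$
Proposition~\ref{PR_main} with $X:=\partial K$ bounds the right-hand side by $C(d)\cH(\rho)+C(K,d)$. This bound does not depend on $\eps$, and \eqref{EQ_lower} follows.\qed

\subsection{Proofs of the corollaries}\label{SS_corollaries}
Corollary~\ref{CR_Dini} follows from Theorem~\ref{TH_MAIN} and the next lemma. Indeed, for a shape without bottlenecks the substitution $\delta\mapsto\delta^q$ shows that $\cI(K)<\infty$ implies $\cI_*(K)<\infty$.

\begin{lemma}\label{LM_Dini}
For every shape, $\frac12\cI(K)-2\le\cW(K)\le\cI_*(K)+T\log4$.
\end{lemma}

\begin{proof}
The weight of an assembly equals $\int_0^1\Sigma(\delta)\,\di\delta/\delta$, where $\Sigma(\delta):=\sum_{r_j<\delta}\tau_j$.

Fix $\delta\in(0,1)$. If $\eps$ is small, then every dyadic disk of radius at least $\delta$ that lies in $K^{+\eps}$ lies in~$K$. Consider an assembly with $K\subset A_n\subset K^{+\eps}$, and let $F$ be the union of $\cD$ and of its disks with $r_j\ge\delta$. By \eqref{EQ_submodular}, $\sum_{r_j\ge\delta}\tau_j\le\Lambda(F)$. Reducing these radii by $\delta^2$ gives a subset of $K[\delta^2]$ whose Green function is at most $-\log(1-\delta)$ on~$F$. So by \eqref{EQ_increment},
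$$
\Sigma(\delta)\ge T-\Lambda(K[\delta^2])+\log(1-\delta).
$$
Fatou's lemma gives $\cW(K)\ge\frac12\cI(K)-\pi^2/6$.

For the upper bound fix~$l$. For $k=0,\ldots,l$ in turn, add all dyadic disks of radius $2^{-k}$ that meet $K_*[2^{1-k}]\setminus\cD$; they lie in~$K$. Then add all dyadic disks of radius $2^{-l-1}$ that meet~$K$. After each stage the union with $\cD$ is connected, so the disks can be ordered within the stages to form an assembly. It covers $K$ and lies in~$K^{+2^{-l}}$. We have $\Sigma(\delta)=0$ for $\delta\le2^{-l-1}$. For the other values of $\delta$, \eqref{EQ_sqrt} gives
$$
\Sigma(\delta)\le T+2^{-l/2}-\Lambda(K_*[4\delta]).
$$
Integrate and let $l\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{CR_examples}}]
Here the constants may depend on~$K$.

(a) Let $\phi:\UD\to\inte K$ be conformal and H\"older continuous of order $\gamma$, with $\phi(0)=0$. By the distortion theorem, $\phi(s\cD)\subset K_*[c(1-s)^2]$ for $0<s<1$. Moreover, $\partial K$ lies within distance $C(1-s)^\gamma$ of $\phi(s\cD)$. By \eqref{EQ_sqrt}, $T-\Lambda(K_*[\delta])\le C\delta^{\gamma/4}$, so $\cI_*(K)<\infty$. Riemann maps of bounded quasidisks are H\"older continuous \cite[Ch.\,5]{Pom92}. The last assertion follows because dilating a chain does not change its entropy.

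(b) The shape is starlike and its boundary is rectifiable. So by Corollary~\ref{CR_Dini} we have to decide when $\cI(K)<\infty$. For small $\delta$ put $x:=\psi^{-1}(\delta)$ and $F_x:=K\cap\{\Re z\le2-x\}$. Then $K[\delta]\subset F_x\subset K_*[\delta]^{+2\delta}$, and hence
$$
\Lambda(K[\delta])=\Lambda(F_x)+O(\sqrt\delta).
$$

We claim that $cx\le T-\Lambda(F_x)\le Cx$. The upper bound follows from \eqref{EQ_sqrt} and \eqref{EQ_local-upper}, applied to $F_x$ and the disk $|z-2|\le2x$. Since $\psi(x)\le x^2/8$, the map $w\mapsto2+w^2$ sends the disk $|w-\frac14|<\frac14$ into $\C\setminus K$. Harnack's inequality in this disk gives $G_K(2+x/2)\ge c\sqrt x$. The lower bound now follows from \eqref{EQ_local-lower}, applied to $K$ and the disk $|z-2|\le x/4$.

Thus $\cI(K)<\infty$ if and only if $\int_0\psi^{-1}(\delta)\,\di\delta/\delta<\infty$. By Fubini's theorem, this is the stated condition.
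\end{proof}

\begin{remark}\label{RM_dimension}
The hypothesis on the Minkowski dimension cannot be omitted, nor replaced by one on the Hausdorff dimension. The set $L_N:=\{|z^N-1|\le1\}$ is starlike and has Green function $N^{-1}\log^+|z^N-1|$. So it satisfies \eqref{EQ_barrier} for every~$N$. Let
$$
K:=\cD\cup\bigcup_{n\ge1}P_n,\qquad P_n:=z_n+r_nL_{N_n},\quad z_n:=e^{i2^{-n}},\quad r_n:=2^{-n-5},\quad N_n\ge4.
$$
This is a shape, and $\partial K$ has Hausdorff dimension~$1$. Adding $P_n$ increases $\Lambda$ by at most $\sqrt{2r_n}$. Hence Proposition~\ref{PR_dilation} with $b:=r_n$ shows that $K$ has finite cost for any choice of the~$N_n$.

On the other hand, $K[\delta]$ misses $P_n\setminus\cD$ when $\delta\ge1/N_n$. Let $F_n$ be the union of $\cD$ and of the disks $|z-z_k|\le2r_k$, $k\ne n$. By \eqref{EQ_submodular}, for such~$\delta$,
$$
T-\Lambda(K[\delta])\ge\Lambda\big(F_n\cup[z_n,z_n+r_n]\big)-\Lambda(F_n)=:c_n>0.
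$$
The numbers $c_n$ do not depend on the~$N_k$. If $c_n\log N_n\to\infty$, then $\cI(K)=\cW(K)=\infty$.
\end{remark}

\section{Chains of minimal entropy}\label{S_min}
\subsection{Proof of Theorem~\ref{TH_nonunique}}
The shape will consist of $\cD$ and $N$ spiral arms attached to it by thin necks. A symmetric chain has to pay for all the necks. It is cheaper to grow one neck and its arm first, because that arm screens the other necks.

\STEP1 We define the shape. Let $C_1$ be the constant $C(d)$ of Proposition~\ref{PR_main} for $d=3/2$. Fix a prime $N>30C_1$ and put $\xi:=e^{2\pi i/N}$. Let $X_l:=\bigcup_k\xi^k[1,1+l]$, and set $\mu_N(l):=\Lambda(\cD\cup X_l)$ and $\mu_1(l):=\Lambda(\cD\cup[1,1+l])$. Using the map $z\mapsto z^N$ we find
$$
\mu_N(l)=\frac1N\log\frac{\big(1+(1+l)^N\big)^2}{4(1+l)^N}\sim\frac{Nl^2}4\qquad\text{as }l\to0,
$$
and likewise $\mu_1(l)\sim l^2/4$. Fix $l\in(0,1)$ so small that $\mu_N(l/2)\ge N\mu/5$, where $\mu:=\mu_1(l)$.

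Let $\Gamma:=\{(1+l+x)e^{iqx}:0\le x\le1\}$. The circle $|z|=2+l$ lies within distance $2\pi/q$ of~$\Gamma$. By \eqref{EQ_sqrt}, we can fix $q$ so large, and then $\eta\in(0,l/2)$ so small, that
\begin{equation}\label{EQ_screen}
\log(2+l+\eta)-\Lambda(\Gamma)\le\mu.
\end{equation}
The curves $e^{i\pi/N}\xi^k([1,1+l]\cup\Gamma)$, continued radially to infinity, are at a positive distance from $X_l\cup\bigcup_k\xi^k\Gamma$. We take $\eta$ smaller than this distance.

Cover $\Gamma$ by finitely many closed disks of radius $\eta$ centred on it. For $0<\eps<\eta$, cover $[1,1+l]$ by at most $2/\eps$ closed disks of radius $\eps$ centred on it. Let $K^\eps$ be the hull of the union of $\cD$, these disks, and their rotations by the powers of~$\xi$. Outside $\cD$, the curves just described avoid this union and lead to infinity. Therefore
\begin{equation}\label{EQ_necks}
K^\eps\cap\{1<|z|\le1+l/2\}\subset X_l^{+\eps}.
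\end{equation}
Below, $o(1)$ refers to $\eps\to0$ with all other parameters fixed.

\STEP2 We estimate the cost. First add the disks covering $[1,1+l]$; they increase $\Lambda$ by $\mu+o(1)$. Then add the disks covering~$\Gamma$. Finally add all the others; by \eqref{EQ_screen} they increase $\Lambda$ by at most~$\mu$. Apply Proposition~\ref{PR_dilation} with $b:=\eps$ for the small disks and $b:=1$ for the large ones. We obtain
\begin{equation}\label{EQ_asym}
\cH^*_\UD(K^\eps)\le\big(6\mu+o(1)\big)\log(1/\eps).
\end{equation}

\STEP3 Let $(K_t)$ be a chain of finite entropy ending at $K^\eps$ that is \textsl{symmetric}, i.e.\ $\xi K_t=K_t$ for all~$t$. Let $t_1$ be the first time at which $K_t$ meets $\{|z|\ge1+l/2\}$, and put $E:=K_{t_1}$. By Remark~\ref{RM_continuity} and \eqref{EQ_necks}, $E\setminus\cD\subset X_l^{+\eps}$. The set $E$ is symmetric and meets every circle $|z|=s$ with $1<s\le1+l/2$. Hence $X_{l/2}\subset E^{+2\eps}$. By Lemma~\ref{LM_deposit}, \eqref{EQ_submodular} and~\eqref{EQ_sqrt},
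$$
\nu(X_l^{+\eps})\ge\Lambda(E)-\Lambda(E\cap\cD)\ge\Lambda(E\cup\cD)\ge\mu_N(l/2)-\sqrt{2\eps}.
$$
Proposition~\ref{PR_main} with $X:=X_l$ now gives
$$
C_1\cH(\rho)\ge\big(N\mu/5-o(1)\big)\log(1/\eps),
$$
uniformly over all such chains. Recall that $N>30C_1$. In view of \eqref{EQ_asym}, we can fix $\eps$ so that every symmetric chain ending at $K^\eps$ has entropy greater than $\cH^*_\UD(K^\eps)$.

\STEP4 We smooth the boundary. For $s>0$ the shape $K(s):=\{G_{K^\eps}\le s\}$ is symmetric and is bounded by an analytic Jordan curve. It is obtained from $K^\eps$ by taking $\rho_t=m$, which adds no entropy. So both its costs are at most $\cH^*_\UD(K^\eps)$.

Suppose that, along a sequence $s\to0$, one of the costs of $K(s)$ is attained by a symmetric chain. Then Theorem~\ref{TH_compact} gives a symmetric chain ending at $K^\eps$ of entropy at most $\cH^*_\UD(K^\eps)$, contrary to Step~3. Thus for small $s$ no minimizer for $K(s)$ is symmetric. Minimizers exist, and rotation by $\xi$ permutes them. Since $N$ is prime, each orbit has $N$ elements.\qed

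\subsection{Proof of Theorem~\ref{TH_Gibbs}}
Formula \eqref{EQ_Gibbs} has the form predicted by Pontryagin's maximum principle, which is a classical tool for Loewner's equation with finitely many constraints, see e.g.~\cite{FS}. Here the whole final shape is prescribed, and the existence of a multiplier has to be proved. We perturb the driving measure freely and then transport the new chain by a conformal map that restores the final shape.

By Corollary~\ref{CR_examples}, $\cH(\rho)<\infty$. Fix a compact neighbourhood $U$ of $\partial K$ disjoint from~$K_s$, and let $\|\cdot\|$ be the supremum norm on~$U$. The constants below may depend on $K$ and~$U$.

\STEP1 We compute the first variation. Call a driving measure $\sigma$ \textsl{admissible} if it has finite entropy and coincides with $\rho$ outside some interval $[s_0,s]$. Let $(f_t^\eps)$ be the chain driven by $\rho^\eps:=(1-\eps)\rho+\eps\sigma$, and let $K^\eps$ now denote its final hull. By \eqref{EQ_LK},
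$$
\frac{\partial}{\partial t}\,f_t^\eps\circ g_t=g_t\cdot(f_t^\eps)'(g_t)\cdot(p_t^\eps-p_t)(g_t).
$$
The right-hand side vanishes for $t\notin[s_0,s]$. So the map $\Xi:=f_s^\eps\circ g_s$ satisfies $f_T^\eps=\Xi\circ f_T$, and $\partial K^\eps=\Xi(\partial K)$. Since $f_t^\eps\to f_t$ as $\eps\to0$, we have $\Xi=\id+\eps Y_\sigma+o(\eps)$ uniformly on $U$, where
$$
Y_\sigma:=\int_{s_0}^s\int_\UC\frac{g_t}{g_t'}\,\frac{g_t+x}{g_t-x}\,\di(\sigma_t-\rho_t)(x)\,\di t.
$$

\STEP2 We restore the shape. Put $\kappa:=\|\Xi-\id\|$, and let $\eps$ be small. A fixed cut-off function gives a $(1+C\kappa)$-quasiconformal map $\Xi_1$ of $\C$ that equals $\Xi$ in a fixed neighbourhood of $\partial K$ and is the identity off~$U$. It fixes $0$ and maps $K$ onto~$K^\eps$.

Let $\phi$ and $\phi_\eps$ map $\UD$ conformally onto $\inte K$ and $\inte K^\eps$, fixing~$0$. Apply Lemma~\ref{LM_qc}, after an inversion, to $\psi:=\phi_\eps^{-1}\circ\Xi_1\circ\phi$. Composing $\phi_\eps$ with a rotation, we get $\psi=\id+O(\kappa)$ in a fixed neighbourhood of~$\UC$.

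The map $\Psi:=\phi\circ\phi_\eps^{-1}$ fixes $0$ and sends $K^\eps$ onto~$K$. Near $\partial K^\eps$ it equals $\phi\circ\psi\circ\phi^{-1}\circ\Xi^{-1}$. Since $\partial K$ is analytic, $\phi$ extends univalently across~$\UC$. So the last expression is holomorphic and equals $\id+O(\kappa)$ in a fixed neighbourhood of~$\partial K$. By the maximum principle, $\Psi$ extends to a fixed neighbourhood $V$ of $K$, with $|\Psi-\id|\le C\kappa$ there.

Apply Proposition~\ref{PR_transport} to the perturbed chain, with a fixed hull $K'\subset V$ containing $K$ in its interior. The transported chain ends at~$K$. By the minimality of $\rho$,
$$
\cH(\rho)\le\cH(\rho^\eps)+C\kappa\big(1+\cH(\rho^\eps)\big).
$$
By convexity, $\cH(\rho^\eps)\le\cH(\rho)+\eps(\cH(\sigma)-\cH(\rho))$. Substituting, dividing by $\eps$ and letting $\eps\to0$, we obtain
\begin{equation}\label{EQ_cone}
\cH(\sigma)-\cH(\rho)\ge-C_2\|Y_\sigma\|,
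\end{equation}
where $C_2:=C(1+\cH(\rho))$ does not depend on~$\sigma$.

\STEP3 We find the multiplier. Consider the set of pairs $(Y_\sigma,y)$ with $\sigma$ admissible and $y\ge\cH(\sigma)-\cH(\rho)$. It is a convex subset of $C(U)\times\mathbb R$ containing the origin. By \eqref{EQ_cone}, it misses the open convex cone $\{(Y,y):y<-C_2\|Y\|\}$. The Hahn--Banach and Riesz theorems give a complex measure $\lambda$ on $U$ such that
\begin{equation}\label{EQ_multiplier}
\Re\int Y_\sigma\,\di\lambda\le\cH(\sigma)-\cH(\rho)\qquad\text{for all admissible }\sigma.
\end{equation}

Fix $s_0<s$. For $t\in[s_0,s]$ let $\bar\sigma_t$ be the right-hand side of \eqref{EQ_Gibbs}, and let $\sigma_t:=\rho_t$ for all other~$t$. On $[s_0,s]$ the function $\log\bar\sigma_t$ is bounded, so $\sigma$ is admissible. For this $\sigma$, inequality \eqref{EQ_multiplier} becomes
$$
\int_{s_0}^s\int_\UC\log\frac{\bar\rho_t}{\bar\sigma_t}\,\di\rho_t\,\di t\le0.
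$$
The inner integral is a relative entropy, so it is positive unless $\rho_t=\sigma_t$. Hence \eqref{EQ_Gibbs} holds for a.e.\ $t\in[s_0,s]$. Since $s_0$ is arbitrary, the theorem follows.\qed

\end{document}
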